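\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\def\defn#1{{\sf #1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\XX}{\mathbb X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\cox}{cox}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
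\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Extended Weyl groups and the Euler form]{Extended Weyl groups, Hurwitz transitivity and weighted projective lines: a short proof via the Euler form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F55; Secondary 05E10, 16G20, 14F08}
\keywords{Euler form, exceptional sequences, extended Weyl groups, Hurwitz action, thick subcategories}

\begin{document}

\begin{abstract}
Baumeister, Wegener and Yahiatene determined the Hurwitz orbits on the reduced generating reflection factorizations of a Coxeter transformation in a tubular elliptic Weyl group. They deduced a combinatorial description of the thick subcategories of $\coh(\XX)$ generated by exceptional sequences, for $\XX$ a tubular weighted projective line. We give a short proof of both theorems, which covers the domestic and wild types as well. Linear algebra turns a generating factorization into an exceptional basis for the Euler form, or in type $D_4^{(1,1)}$ possibly for its transpose. A descent based on one quadratic identity then reduces the classification of these bases to an elementary fact about transpositions.
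\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a finite dimensional hereditary algebra. By work of Ingalls--Thomas \cite{IT09}, Igusa--Schiffler--Thomas \cite{IS10} and Hubery--Krause \cite{HK16}, the thick subcategories of $\operatorname{mod}(A)$ generated by exceptional sequences correspond to the elements below a Coxeter element in the Weyl group of $A$. Baumeister, Wegener and Yahiatene \cite{BWY18} found the analogue for the category $\coh(\XX)$ of coherent sheaves on a weighted projective line. The purpose of this paper is to give an elementary proof of their results.

The group attached to $\XX$ is an \defn{extended Weyl group} $W$, of \defn{domestic}, \defn{tubular} or \defn{wild} type. It comes with $n$ simple reflections, the set $T$ of their conjugates, and a \defn{Coxeter transformation} $c$. The tubular groups are Saito's elliptic Weyl groups of types $D_4^{(1,1)}$, $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$ \cite{Sai85}. All definitions are recalled in Section~\ref{sec:groups}, where we also compute the reflection length of $c$.

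\begin{proposition}\label{prop:length}
In an extended Weyl group with $n$ simple reflections, every Coxeter transformation has reflection length $n$.
\end{proposition}

The braid group acts by Hurwitz moves on the set $\Red_T(c)$ of reduced reflection factorizations of $c$. It preserves the subset $\Red_T(c)^{\gen}$ of factorizations whose factors generate $W$. We write $\cH$ for the orbit of the factorization into simple reflections that defines $c$.

\begin{theorem}\label{thm:hurwitz}
Let $c$ be a Coxeter transformation in an extended Weyl group $W$.
\begin{itemize}
\item[(a)] Unless $W$ has type $D_4^{(1,1)}$, the set $\Red_T(c)^{\gen}$ is the single Hurwitz orbit $\cH$.
\item[(b)] In type $D_4^{(1,1)}$ it consists of exactly two orbits, which are exchanged by reversing the order of the factors.
\item[(c)] If $W$ is not tubular, then $\Red_T(c)^{\gen}=\Red_T(c)$.
\end{itemize}
\end{theorem}

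Let $[\id,c]^{\gen}$ be the set of prefixes $t_1\cdots t_h$ of the factorizations in $\Red_T(c)^{\gen}$, with the absolute order. In type $D_4^{(1,1)}$, the prefixes of the factorizations in $\cH$ form a subposet $[\id,c]^{\gen}_D$.

\begin{theorem}\label{thm:bijection}
Let $\XX$ be a weighted projective line over an algebraically closed field, with Coxeter transformation $c$. The rule
\[
\cox\colon\Thick(E_1,\dots,E_h)\longmapsto s_{[E_1]}\cdots s_{[E_h]}
\]
defines an order preserving bijection
\begin{itemize}
\item from the thick subcategories of $\coh(\XX)$ generated by exceptional sequences, ordered by inclusion,
\item to the poset $[\id,c]^{\gen}$, which in type $D_4^{(1,1)}$ is to be replaced by $[\id,c]^{\gen}_D$.
\end{itemize}
Moreover, $\cU\subseteq\cV$ if and only if there are $(t_1,\dots,t_n)\in\cH$ and $h\le l$ with $\cox(\cU)=t_1\cdots t_h$ and $\cox(\cV)=t_1\cdots t_l$.
\end{theorem}

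These statements contain Proposition~1.1 and Theorems~1.2, 1.3 and 1.4 of \cite{BWY18}. For the types $E_m^{(1,1)}$, Theorem~\ref{thm:hurwitz} goes back to Kluitmann \cite{Klu87}. The failure of transitivity in type $D_4^{(1,1)}$ was noticed by Schwabe (see \cite{BW24}), and the domestic and wild cases are due to \cite{BWY21}.

The proof in \cite{BWY18} projects to an affine Coxeter group, applies theorems on reduced and non-reduced factorizations in Coxeter groups \cite{BDSW14,WY20}, and continues type by type. The injectivity of $\cox$ needs a further property, called \defn{rigidity}, which is proved there with Carter's tables of conjugacy classes and computer calculations. Uniform proofs of Hurwitz transitivity were later given in \cite{BWY21,BW24} and, for a larger class of groups, in \cite{BBNS25}. They also rest on a projection to a Coxeter group. In the tubular case they first construct the hyperbolic cover of $W$, and they describe the subcategories by an interval in that cover.

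We use neither the theory of Coxeter groups nor a cover, and no tables or computer. Instead we work with the non-symmetric \defn{Euler form} $\chi$ on the root lattice $L$. A basis of $L$ is \defn{exceptional} if its Gram matrix for $\chi$ is upper unitriangular.

\begin{theorem}\label{thm:bases}
Any two exceptional bases of $(L,\chi)$ are related by mutations and sign changes.
\end{theorem}

The main step of the proof is Lemma~\ref{lem:descent}. We expand a distinguished radical vector in the given basis and use mutations to lower the norms of the partial sums. Theorem~\ref{thm:hurwitz} follows because $c$ almost determines $\chi$. In the tubular case the possible forms are governed by the integer solutions $\mu$ of $1+\mu p=\pm1$, where $p$ is the largest weight. The extra solution for $p=2$ accounts for the second orbit in type $D_4^{(1,1)}$. Rigidity becomes a dimension count (Section~\ref{sec:rigid}). Sections~\ref{sec:groups}--\ref{sec:rigid} are self-contained. In Section~\ref{sec:bijection} we deduce Theorem~\ref{thm:bijection} from standard facts on exceptional sheaves. The transitivity of the braid group action on complete exceptional sequences \cite{Mel95,KM02}, which is an ingredient of \cite{BWY18}, is not assumed and comes out as a corollary.

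Several ideas are borrowed. Exceptional sequences in bilinear lattices are the framework of Hubery and Krause \cite{HK16}; see also \cite{Len96,BBNS25}. Lowering a peak by a Hurwitz move is modelled on the Bruhat graph arguments of \cite{BDSW14,WY20}, and a descent by means of the rank is used for sheaves in \cite{Mel95}. The plan of first producing two factors that agree modulo the radical, and then conjugating this pair, is that of \cite[Section~6]{BWY18}. What we add is the descent identity \eqref{eq:key}, the comparison of forms in Proposition~\ref{prop:forms}, and the short proof of rigidity.

\section{Extended Weyl groups and their Euler forms}\label{sec:groups}

This section fixes the notation and collects the linear algebra that we need.

\subsection{Some basic notation}\label{subsec:notation}
Fix $r\ge0$ and \defn{weights} $p_1,\dots,p_r\ge2$, and put $n=2+\sum_i(p_i-1)$. Let $V$ be the real vector space whose basis consists of the $n$ \defn{simple roots}
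\[
\alpha,\quad \alpha^*,\quad \alpha_{i,j}\quad(1\le i\le r,\ 1\le j\le p_i-1),
\]
and let $L$ be their $\ZZ$-span. The extended Coxeter--Dynkin diagram encodes the following symmetric bilinear form. Each simple root pairs to $2$ with itself,
\[
(\alpha\mid\alpha^*)=2,\qquad
(\alpha\mid\alpha_{i,1})=(\alpha^*\mid\alpha_{i,1})=(\alpha_{i,j}\mid\alpha_{i,j+1})=-1,
\]
and all other pairs of simple roots are orthogonal. Put $q(x)=\frac12(x\mid x)$. The radical $R$ of the form contains the primitive lattice vector
\[
a:=\alpha^*-\alpha .
\]
A vector $\beta\in L$ with $q(\beta)=1$ defines the reflection $s_\beta(x)=x-(\beta\mid x)\beta$, which determines $\beta$ up to sign. As $a\in R$, we have
\begin{equation}\label{eq:translation}
s_\beta s_{\beta+a}(x)=x-(\beta\mid x)a .
\end{equation}
The \defn{extended Weyl group} $W$ is generated by the reflections in the simple roots. The images of the simple roots under $W$ are the \defn{roots}, and $T$ is the set of reflections in roots. We list the $\alpha_{i,j}$ in an arbitrary order $\delta_1,\dots,\delta_{n-2}$ and put
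\[
B:=(\delta_1,\dots,\delta_{n-2},\alpha,\alpha^*),\qquad
c:=s_{\delta_1}\cdots s_{\delta_{n-2}}s_\alpha s_{\alpha^*}.
\]
The elements $c$ obtained in this way are the \defn{Coxeter transformations}.

The group $W$ is \defn{domestic}, \defn{tubular} or \defn{wild} according as $\sum_i(1-1/p_i)$ is less than, equal to or greater than $2$. The tubular weights are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. For these, $B$ is an elliptic root basis of type $D_4^{(1,1)}$, $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$, respectively. In the tubular case we let $p$ be the largest weight and put
\[
b:=p\alpha+\sum_{i,j}p\,(1-j/p_i)\,\alpha_{i,j}\in L .
\]

Write $x\in V$ as $x=x_0\alpha+\sum x_{i,j}\alpha_{i,j}+ma$. Its \defn{rank} is $\rk(x):=x_0$. With $x_{i,0}:=x_0$ and $x_{i,p_i}:=0$, set $d_{i,j}(x):=x_{i,j-1}-x_{i,j}$ for $1\le j\le p_i$. The functions $\rk$ and $d_{i,j}$ are coordinates on $L/\ZZ a$, subject only to $\sum_jd_{i,j}=\rk$ for each $i$. One checks on the simple roots that
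\begin{equation}\label{eq:squares}
(x\mid y)=(2-r)\rk(x)\rk(y)+\sum_{i,j}d_{i,j}(x)\,d_{i,j}(y).
\end{equation}
The group $G:=\Sym(p_1)\times\dots\times\Sym(p_r)$ acts faithfully on $L/\ZZ a$, the $i$th factor permuting $d_{i,1},\dots,d_{i,p_i}$. We write $x\equiv y$ for congruence modulo $\ZZ a$.

\begin{lemma}\label{lem:lattice}
Let $x\in L$.
\begin{itemize}
\item[(a)] If $\rk(x)=0$, then $q(x)\ge0$, with equality only for $x\in\ZZ a$.
\item[(b)] If $\rk(x)=0$ and $q(x)=1$, then $s_x$ acts on $L/\ZZ a$ as a transposition in $G$, and this transposition determines $\pm x$ modulo $\ZZ a$. For $x=\alpha_{i,j}$ it is $(j,j+1)\in\Sym(p_i)$.
\item[(c)] If $\rk(x)=1$ and $q(x)=1$, then modulo $\ZZ a$ the vector $x$ is in the $G$-orbit of $\alpha$.
\item[(d)] If $W$ is not tubular, then $R=\RR a$. If $W$ is tubular, then $R=\RR a\oplus\RR b$, and $a,b$ are part of a $\ZZ$-basis of $L$.
\end{itemize}
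\end{lemma}

\begin{proof}
In rank zero \eqref{eq:squares} reads $2q(x)=\sum d_{i,j}(x)^2$, which gives (a). If also $q(x)=1$, then the only non-zero coordinates of $x$ are a $1$ and a $-1$ with the same index $i$, and $s_x$ exchanges these two coordinates. This is (b). In (c) we have $\sum d_{i,j}(x)^2=r$ and $\sum_jd_{i,j}(x)=1$. So for each $i$ one $d_{i,j}(x)$ is $1$ and the others are $0$, as is the case for $\alpha$.

A vector $y\in V$ is orthogonal to all $\alpha_{i,j}$ if and only if $d_{i,j}(y)=\rk(y)/p_i$ for all $i,j$. In that case $(y\mid\alpha)=\bigl(2-\sum_i(1-1/p_i)\bigr)\rk(y)$. This determines $R$. Finally, if $p_i=p$, then $\alpha_{i,p-1}$ has coefficient $1$ in $b$, which completes (d).
\end{proof}

\subsection{The Euler form}
Let $\bb=(\beta_1,\dots,\beta_h)$ be linearly independent vectors of $L$ with $q(\beta_i)=1$, and let $U$ be their real span. There is a unique bilinear form $\chi_\bb$ on $U$ such that
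\[
\chi_\bb(x,y)+\chi_\bb(y,x)=(x\mid y)\qquad\text{and}\qquad
\chi_\bb(\beta_j,\beta_i)=0\ \text{ for } j>i .
\]
Its Gram matrix in the basis $\bb$ is integral and upper unitriangular. In particular $\chi_\bb$ is non-degenerate. For a linear map $w$ of $V$ we put $\Mov(w):=(\id-w)V$. The following formula is classical; compare \cite{How82} and \cite[Proposition~2.4]{HK16}.

\begin{lemma}\label{lem:euler}
Let $w=s_{\beta_1}\cdots s_{\beta_h}$. Then $\Mov(w)\subseteq U$, and
\begin{equation}\label{eq:euler}
(x\mid y)=\chi_\bb\bigl(x,\,y-w(y)\bigr)\qquad\text{for all } x\in U,\ y\in V .
\end{equation}
Consequently:
\begin{itemize}
\item[(a)] $w$ depends only on $U$ and the form $\chi_\bb$;
\item[(b)] $\Mov(w)=\{z\in U\mid\chi_\bb(U\cap R,z)=0\}$, a space of dimension $h-\dim(U\cap R)$.
\end{itemize}
\end{lemma}

\begin{proof}
Applying $s_{\beta_h},\dots,s_{\beta_1}$ to $y$ in turn gives $w(y)=y-\sum_i\lambda_i\beta_i$, where $\lambda_i=(\beta_i\mid y-\sum_{j>i}\lambda_j\beta_j)$. Hence
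\[
(\beta_i\mid y)=\lambda_i+\sum_{j>i}\lambda_j(\beta_i\mid\beta_j)=\chi_\bb\bigl(\beta_i,\,y-w(y)\bigr).
\]
This proves \eqref{eq:euler}, and (a) follows by non-degeneracy. So does (b), because the functionals $(-\mid y)$ on $U$, for $y\in V$, are exactly those that vanish on $U\cap R$.
\end{proof}

The \defn{Euler form} is $\chi:=\chi_B$. Evaluating on $B$ shows that
\begin{equation}\label{eq:rank}
\chi(x,a)=\rk(x)=-\chi(a,x)\qquad\text{for all }x\in V .
\end{equation}

\begin{definition}
A tuple $\bb\in L^n$ is an \defn{exceptional basis} if $\chi(\beta_i,\beta_i)=1$ for all $i$ and $\chi(\beta_j,\beta_i)=0$ for all $j>i$.
\end{definition}

Such a tuple has Gram determinant $1$, as does $B$, so it is indeed a $\ZZ$-basis of $L$. It satisfies $\chi_\bb=\chi$, and therefore $s_{\beta_1}\cdots s_{\beta_n}=c$ by Lemma~\ref{lem:euler}(a).

\subsection{The Hurwitz action}
A \defn{Hurwitz move} on a tuple of involutions replaces two adjacent entries $(t,t')$ by $(t',t'tt')$ or by $(tt't,t)$. These moves generate the \defn{Hurwitz action} of the braid group. They preserve the product of the entries and the subgroup that the entries generate.

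On tuples $\bb$ as above, the corresponding \defn{mutations} replace adjacent entries $(\beta,\beta')$ by
\begin{equation}\label{eq:mutation}
(\beta',\ \beta-\kappa\beta')\qquad\text{or}\qquad(\beta'-\kappa\beta,\ \beta),
\qquad\text{where }\kappa=(\beta\mid\beta')=\chi_\bb(\beta,\beta').
\end{equation}
Two tuples are \defn{equivalent} if they are related by mutations and by sign changes of entries. This happens precisely when their tuples of reflections lie in one Hurwitz orbit. Since $\chi_\bb(\beta-\kappa\beta',\beta')=0=\chi_\bb(\beta,\beta'-\kappa\beta)$, \emph{equivalent tuples have the same form $\chi_\bb$}. Note also that \eqref{eq:mutation} allows us to move any entry unchanged to the left or to the right, reflecting the entries that it passes.

\subsection{The reflection length of Coxeter transformations}
The \defn{reflection length} $\ell_T(w)$ is the least number of elements of $T$ with product $w$. A factorization of this length is \defn{reduced}.

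\begin{lemma}\label{lem:span}
If $c=s_{\beta_1}\cdots s_{\beta_m}$ with roots $\beta_i$, then the real span of the $\beta_i$ properly contains $\Mov(c)$.
\end{lemma}

\begin{proof}
The span clearly contains $\Mov(c)$, on which $\rk$ vanishes by Lemma~\ref{lem:euler}(b) and \eqref{eq:rank}. So it suffices to find a $\beta_i$ of non-zero rank. If $r=0$, there are no roots of rank zero and $c\neq\id$. Otherwise put $z=\frac1{p_1}\sum_jj\,\alpha_{1,j}$. All $(z\mid\alpha_{i,j})$ are integers, so every reflection in a root of rank zero preserves the coset $z+L$. If all $\beta_i$ had rank zero, then $s_\alpha s_{\alpha^*}=s_{\delta_{n-2}}\cdots s_{\delta_1}c$ would preserve it too. But $s_\alpha s_{\alpha^*}(z)=z+a/p_1$ by \eqref{eq:translation}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:length}}]
We have $\dim\Mov(c)=n-\dim R\ge n-2$, so $n-1\le\ell_T(c)\le n$ by Lemma~\ref{lem:span}. As $\det c=(-1)^n$, the length is $n$.
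\end{proof}

The \defn{absolute order} on $W$ is defined by $u\le v$ if $\ell_T(u)+\ell_T(u^{-1}v)=\ell_T(v)$. The \defn{prefixes} of $(t_1,\dots,t_n)\in\Red_T(c)$ are the products $t_1\cdots t_h$ with $0\le h\le n$. The $h$th prefix has length $h$, and the prefixes form a chain in the absolute order.

\section{Hurwitz transitivity in extended Weyl groups}\label{sec:hurwitz}

We first prove Theorem~\ref{thm:bases} and then derive Theorem~\ref{thm:hurwitz} from it.

\subsection{The descent}

\begin{lemma}\label{lem:descent}
Every exceptional basis is equivalent to one of the form $(\gamma_1,\dots,\gamma_{n-2},\beta,\beta+a)$.
\end{lemma}

\begin{proof}
Given an exceptional basis $\bb$, write $a=\sum_im_i\beta_i$ with $m_i\in\ZZ$, and put
\[
v_j:=m_1\beta_1+\dots+m_j\beta_j,\qquad N_j:=q(v_j)\in\ZZ\qquad(0\le j\le n).
\]
Since $\chi(a-v_j,v_j)=0$, equation \eqref{eq:rank} gives
\begin{equation}\label{eq:height}
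N_j=\chi(v_j,v_j)=\chi(a,v_j)=-\rk(v_j).
\end{equation}
Choose $\bb$ in its equivalence class such that $\sum_j\max(N_j,0)$ is minimal.

We have $N_0=N_n=0$, and $N_i=m_i^2>0$ for the first $i$ with $m_i\ne0$. Let $j$ be the first index at which $N_j$ is maximal. Then $0<j<n$, $N_j>0$ and $N_{j-1}<N_j\ge N_{j+1}$. Write $\beta,\beta'$ for $\beta_j,\beta_{j+1}$, write $m,m'$ for their coefficients in $a$ and $\rho,\rho'$ for their ranks, and let $\kappa=(\beta\mid\beta')$. By \eqref{eq:height},
\begin{equation}\label{eq:peak}
m\rho=N_{j-1}-N_j<0,\qquad m'\rho'=N_j-N_{j+1}\ge0 .
\end{equation}
The two mutations \eqref{eq:mutation} of $(\beta,\beta')$ do not change the $v_i$ with $i\neq j$. They replace $v_j$ by
\[
v_{j-1}+(m'+\kappa m)\beta'\qquad\text{and}\qquad v_{j-1}+m'(\beta'-\kappa\beta),
\]
respectively. So by \eqref{eq:height} they increase $N_j$ by
\[
\Delta=m\rho-m'\rho'-\kappa m\rho'\qquad\text{and}\qquad
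\Delta'=m\rho-m'\rho'+\kappa m'\rho .
\]
As $N_j>0$, minimality forces $\Delta\ge0$ and $\Delta'\ge0$. Put $z:=\rho'\beta-\rho\beta'$. Then
\begin{equation}\label{eq:key}
\rho^2\Delta+\rho'^{\,2}\Delta'
=(m\rho-m'\rho')\,(\rho^2+\rho'^{\,2}-\kappa\rho\rho')
=(m\rho-m'\rho')\,q(z).
\end{equation}
The left hand side is non-negative, and $m\rho-m'\rho'<0$ by \eqref{eq:peak}. Hence $q(z)\le0$. But $z$ has rank zero, and $z\ne0$ because $\rho\ne0$. By Lemma~\ref{lem:lattice}(a), $z$ is a non-zero multiple of $a$.

Thus $a$ lies in the span of $\beta$ and $\beta'$, that is, $a=m\beta+m'\beta'$. It follows that $m^2=q(a-m'\beta')=m'^{\,2}$, and so $|m|=|m'|=1$, as $a$ is primitive. After changing signs we have $\beta'=\beta+a$. Now move this pair unchanged to the right end.
\end{proof}

\subsection{Transitivity on exceptional bases}
What remains takes place in the group $G$. We need the following classical fact (compare \cite{Hur91}), and include its proof.

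\begin{lemma}\label{lem:transpositions}
Any two shortest factorizations of a permutation $\pi$ into transpositions are related by Hurwitz moves.
\end{lemma}

\begin{proof}
Suppose that $\pi$ moves the point $x$. In a given Hurwitz orbit choose a factorization in which as few factors as possible move $x$. Shifting the other factors unchanged to the left, we may assume that those moving $x$ come last. If there were at least two of them, the factorization would end in $(x,y),(x,z)$, with $y\ne z$ because it is shortest. A Hurwitz move turns this pair into $(x,z),(y,z)$, contrary to our choice. So only the last factor moves $x$, and it must be $(x,\pi^{-1}(x))$. Cancel this factor and use induction on the length.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:bases}}]
By Lemma~\ref{lem:descent} it is enough to show that an exceptional basis $(\gamma_1,\dots,\gamma_{n-2},\beta,\beta+a)$ is equivalent to $B$. By \eqref{eq:rank} we have $\rk(x)=\chi(\beta,x)-\chi(\beta+a,x)$. Hence $\rk(\gamma_i)=0$ and $\rk(\beta)=1$.

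\emph{Step 1: we may assume that $\gamma_i\equiv\delta_i$ for all $i$.}
By \eqref{eq:translation}, both $s_{\gamma_1}\cdots s_{\gamma_{n-2}}$ and $s_{\delta_1}\cdots s_{\delta_{n-2}}$ act on $L/\ZZ a$ in the same way as $c$. By Lemma~\ref{lem:lattice}(b) we obtain two factorizations of one element of $G$ into transpositions. The second shows that this element is a product of disjoint cycles of lengths $p_1,\dots,p_r$. As $n-2=\sum_i(p_i-1)$, both factorizations are shortest. Now apply Lemma~\ref{lem:transpositions} and adjust signs.

\emph{Step 2: we may assume in addition that $\beta=\alpha$.}
When the pair $(\beta,\beta+a)$ is moved unchanged past another entry, that entry changes only by a multiple of $a$, by \eqref{eq:translation}. Fix $i$, move the pair to the place directly after $\gamma_i$, and move $\gamma_i$ unchanged across it:
\[
(\gamma_i,\ \beta,\ \beta+a)\ \longrightarrow\ \bigl(s_{\gamma_i}(\beta),\ s_{\gamma_i}(\beta)+a,\ \gamma_i\bigr).
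\]
Then move the new pair back to the right end. Modulo $\ZZ a$, this replaces $\beta$ by $s_{\delta_i}(\beta)$ and preserves $\gamma_1,\dots,\gamma_{n-2}$. The $s_{\delta_i}$ generate $G$, so by Lemma~\ref{lem:lattice}(c) we can reach $\beta\equiv\alpha$. Up to signs, the two mutations of $(\beta,\beta+a)$ are $(\beta+a,\beta+2a)$ and $(\beta-a,\beta)$. Iterating one of them gives $\beta=\alpha$.

Now $\gamma_i=\delta_i+m_ia$ for some integers $m_i$, and $0=\chi(\alpha,\gamma_i)=m_i$ by \eqref{eq:rank}. So the basis is $B$.
\end{proof}

\subsection{The form attached to a factorization}
Put $\chi^{\op}(x,y):=\chi(y,x)$. Reversing the order of a tuple $\bb$ transposes $\chi_\bb$. Note that $\chi^{\op}\ne\chi$, by \eqref{eq:rank}.

\begin{proposition}\label{prop:forms}
Let $\bb$ be a basis of $V$ consisting of roots, with $s_{\beta_1}\cdots s_{\beta_n}=c$.
\begin{itemize}
\item[(a)] If $W$ is not tubular, then $\chi_\bb=\chi$.
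\item[(b)] If $W$ is tubular and $\bb$ is a $\ZZ$-basis of $L$, then $\chi_\bb=\chi$, or $W$ has type $D_4^{(1,1)}$ and $\chi_\bb=\chi^{\op}$.
\item[(c)] In type $D_4^{(1,1)}$ we have $c^2=\id$.
\end{itemize}
\end{proposition}

\begin{proof}
We begin with (c). Here $c=ws_\alpha s_{\alpha+a}$, where $w=s_{\delta_1}\cdots s_{\delta_4}$ is an involution with $\alpha+w(\alpha)=b$. By \eqref{eq:translation}, the element $c^2=s_{w(\alpha)}s_{w(\alpha)+a}\,s_\alpha s_{\alpha+a}$ sends $x$ to $x-(b\mid x)a=x$.

For (a) and (b) consider $\omega:=\chi_\bb-\chi$. This form is alternating, as $\chi_\bb$ and $\chi$ have the same symmetrization. Formula \eqref{eq:euler}, applied to $\bb$ and to $B$, gives $\omega(V,\Mov(c))=0$. So $\omega$ is an alternating form on $V/\Mov(c)$, a space of dimension $\dim R$. If $\dim R=1$, then $\omega=0$. This is (a).

In the tubular case put $f:=\chi(b,-)$. By Lemma~\ref{lem:euler}(b), $\Mov(c)$ is the common kernel of $\rk=-\chi(a,-)$ and $f$. The map $(\rk,f)\colon L\to\ZZ^2$ is onto, because $\chi$ is unimodular and $a,b$ are part of a basis of $L$. As $\omega$ is integral on $L$, there is $\mu\in\ZZ$ with
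\[
\omega(x,y)=\mu\bigl(\rk(x)f(y)-f(x)\rk(y)\bigr).
\]
From $\rk(a)=0$ and $f(a)=\rk(b)=p$ we obtain
\[
\chi_\bb(x,a)=(1+\mu p)\rk(x).
\]
Since $\chi_\bb$ is unimodular on $L$ and $a$ is primitive, the left hand side takes the value $1$ on $L$. Hence $1+\mu p=\pm1$. So either $\mu=0$, or $p=2$ and $\mu=-1$. Thus there is at most one possible form other than $\chi$, and only in type $D_4^{(1,1)}$. In that type the reverse of $B$ satisfies our hypotheses, by (c), so the other form is $\chi^{\op}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:hurwitz}}]
Proposition~\ref{prop:length} gives $\cH\subseteq\Red_T(c)^{\gen}$. By Theorem~\ref{thm:bases}, $\cH$ consists of the tuples of reflections of all exceptional bases. Let $(s_{\beta_1},\dots,s_{\beta_n})\in\Red_T(c)$.

If $W$ is not tubular, then $\Mov(c)$ is a hyperplane, so $\bb$ is a basis of $V$ by Lemma~\ref{lem:span}. It is exceptional by Proposition~\ref{prop:forms}(a). Hence $\Red_T(c)=\cH$.

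Now let $W$ be tubular and let the factorization be generating. Roots $\gamma,\gamma'$ with $(\gamma\mid\gamma')=-1$ satisfy $s_\gamma s_{\gamma'}(\gamma)=\gamma'$. So the simple roots, and hence all roots, lie in one $W$-orbit. This orbit is $W\beta_1$, which is contained in $\sum_i\ZZ\beta_i$ since the $s_{\beta_i}$ generate $W$. Therefore $\bb$ is a $\ZZ$-basis of $L$, and Proposition~\ref{prop:forms}(b) applies. Outside type $D_4^{(1,1)}$ it shows that the factorization is in $\cH$.

In type $D_4^{(1,1)}$ it shows that the factorization or its reverse is in $\cH$. Reversal preserves $\Red_T(c)^{\gen}$, because $c=c^{-1}$, and it takes Hurwitz moves to Hurwitz moves. So $\Red_T(c)^{\gen}$ is the union of $\cH$ and the reversed orbit. These two orbits are different, as they have the different forms $\chi$ and $\chi^{\op}$.
\end{proof}

\section{Rigidity of the poset $[\id,c]^{\gen}$}\label{sec:rigid}

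In this section $(s_{\beta_1},\dots,s_{\beta_n})$ and $(s_{\beta'_1},\dots,s_{\beta'_n})$ are elements of $\Red_T(c)^{\gen}$ with a common prefix
\[
u=s_{\beta_1}\cdots s_{\beta_h}=s_{\beta'_1}\cdots s_{\beta'_h}.
\]
We have just seen that $\bb$ and $\bb'$ are $\ZZ$-bases of $L$ whose forms belong to $\{\chi,\chi^{\op}\}$. Let $U$ be the real span of $\beta_1,\dots,\beta_h$, let $Y$ be that of $\beta_{h+1},\dots,\beta_n$, and define $U'$ and $Y'$ likewise.

\begin{lemma}\label{lem:rigid}
We have $U=U'$ or $Y=Y'$.
\end{lemma}

\begin{proof}
First we claim that $U\cap R=0$ or $Y\cap R=0$. Otherwise $W$ is tubular and $R$ has a basis $x,y$ with $x\in U$ and $y\in Y$. The form $\chi_\bb$ is alternating on $R$ and $\chi_\bb(y,x)=0$, so it vanishes on $R$. This contradicts $\chi(b,a)=p$. The same claim holds for $U'$ and $Y'$.

Now use Lemma~\ref{lem:euler}(b). If $\dim\Mov(u)=h$, then $U=\Mov(u)=U'$. If not, then both $U$ and $U'$ meet $R$ non-trivially. So $Y\cap R=0=Y'\cap R$, and $Y=\Mov(u^{-1}c)=Y'$.
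\end{proof}

Only this lemma is needed below. It also gives rigidity as stated in \cite[Section~7]{BWY18}.

\begin{corollary}
The factorization $(s_{\beta_1},\dots,s_{\beta_h},s_{\beta'_{h+1}},\dots,s_{\beta'_n})$ of $c$ is generating.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:rigid} we have $L=(U\cap L)\oplus(Y'\cap L)$, so its roots form a $\ZZ$-basis of $L$. By Proposition~\ref{prop:forms} and Theorem~\ref{thm:bases}, this basis or its reverse is equivalent to $B$.
\end{proof}

\section{An order preserving bijection}\label{sec:bijection}

Let $\XX$ be a weighted projective line with weights $p_1,\dots,p_r$ over an algebraically closed field $k$. We use the standard notation $\cO$, $\vec x_i$, $\vec c=p_i\vec x_i$ of \cite{GL87}, and we consider sheaves up to isomorphism.

\subsection{Exceptional sequences in $\coh(\XX)$}
A sheaf $E$ is \defn{exceptional} if $\Hom(E,E)=k$ and $\Ext^1(E,E)=0$. A possibly empty sequence $(E_1,\dots,E_h)$ of exceptional sheaves is \defn{exceptional} if $\Hom(E_j,E_i)=0=\Ext^1(E_j,E_i)$ for $j>i$. It is \defn{complete} if $h=n$. A full subcategory is \defn{thick} if it is closed under kernels, cokernels and extensions, and $\Thick(E_1,\dots,E_h)$ is the smallest one containing $0$ and the $E_i$. We use the following standard facts.

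\begin{itemize}
\item[(F1)] \cite{GL87} The category $\coh(\XX)$ is hereditary and Ext-finite, and it has Serre duality. The $n$ line bundles $\cO(\vec x)$ with $0\le\vec x\le\vec c$ form a tilting sheaf. They generate $D^b(\coh(\XX))$, and their classes are a basis of $K_0(\XX)$. A non-zero sheaf has a non-zero class.
\item[(F2)] \cite[\S2]{Bo89}, \cite[\S3.2]{Mel04} Adjacent terms $(E,F)$ of an exceptional sequence can be replaced by a mutation $(F,R_FE)$ or $(L_EF,E)$. The result is an exceptional sequence that generates the same triangulated subcategory of $D^b(\coh(\XX))$. Up to signs, the classes change as in \eqref{eq:mutation}, with $\kappa=\dim\Hom(E,F)-\dim\Ext^1(E,F)$.
\item[(F3)] \cite[Proposition~4.4.1]{Mel04} An exceptional sheaf is determined by its class.
\item[(F4)] \cite[Lemma~3.1.3]{Mel04} Every exceptional sequence is a subsequence of a complete one.
\end{itemize}
By (F2), the additional terms in (F4) can be put in any prescribed positions without changing the given terms.

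For $1\le j\le p_i-1$ let $S_{i,j}$ be the simple sheaf $\cO(j\vec x_i)/\cO((j-1)\vec x_i)$, and consider
\[
\mathcal E_0:=\bigl(S_{1,p_1-1},\dots,S_{1,1},\ \dots,\ S_{r,p_r-1},\dots,S_{r,1},\ \cO,\ \cO(\vec c)\bigr).
\]
Its terms are exceptional, and the only non-zero $\Hom$ and $\Ext^1$ spaces between distinct terms are
\[
\Ext^1(S_{i,j+1},S_{i,j})\cong\Ext^1(S_{i,1},\cO)\cong\Ext^1(S_{i,1},\cO(\vec c))\cong k,
\qquad \Hom(\cO,\cO(\vec c))\cong k^2 .
\]
So $\mathcal E_0$ is a complete exceptional sequence. It generates $D^b(\coh(\XX))$, because the line bundles in (F1) are iterated extensions of its terms. We identify $K_0(\XX)$ with $L$ by
\[
[S_{i,j}]=\alpha_{i,j},\qquad[\cO]=\alpha,\qquad[\cO(\vec c)]=\alpha^*,
\]
and we order $B$ as $\mathcal E_0$ is ordered. Then $\chi([E],[F])=\dim\Hom(E,F)-\dim\Ext^1(E,F)$, and $W$ and $c$ are the extended Weyl group and the Coxeter transformation of $\XX$.

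\begin{remark}
The order of the $\alpha_{i,j}$ does not affect the isomorphism type of the posets in Theorem~\ref{thm:bijection}. Indeed, if group elements are indexed by the vertices of a tree and non-adjacent ones commute, then their products in any two orders are conjugate \cite[Ch.~V, \S6.1, Lemma~1]{Bou02}. Applied to the $s_{\alpha_{i,j}}$ and $s_\alpha s_{\alpha^*}$, this shows that all Coxeter transformations are conjugate in $W$. In type $D_4^{(1,1)}$ the $s_{\alpha_{i,1}}$ commute, so neither $c$ nor $\cH$ depends on the order.
\end{remark}

\begin{corollary}\label{cor:lift}
An exceptional sheaf $E$ is determined by $s_{[E]}$. The map
\[
(E_1,\dots,E_n)\longmapsto(s_{[E_1]},\dots,s_{[E_n]})
\]
is a bijection from the complete exceptional sequences to $\cH$. Every complete exceptional sequence arises from $\mathcal E_0$ by mutations, and hence generates $D^b(\coh(\XX))$.
\end{corollary}

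\begin{proof}
If $s_{[E]}=s_{[F]}$, then $[E]=\pm[F]$. The sign is $+$ because $[E\oplus F]\ne0$, and so $E\cong F$ by (F3). The classes of a complete exceptional sequence form an exceptional basis, so the map takes values in $\cH$ by Theorem~\ref{thm:bases}. It is injective by the first assertion. By (F2), the sequences obtained from $\mathcal E_0$ by mutations already map onto $\cH$.
\end{proof}

\subsection{Thick subcategories generated by exceptional sequences}
The next lemma is well known.

\begin{lemma}\label{lem:perp}
Let $(E_1,\dots,E_n)$ be a complete exceptional sequence and $\cU=\Thick(E_1,\dots,E_h)$. Then
\[
\cU=\{X\in\coh(\XX)\mid\Hom(E_j,X)=0=\Ext^1(E_j,X)\ \text{for all }j>h\}.
\]
The classes of the objects of $\cU$ span the same subspace of $V$ as $[E_1],\dots,[E_h]$.
\end{lemma}

\begin{proof}
The right hand side contains $E_1,\dots,E_h$, and it is thick since $\coh(\XX)$ is hereditary \cite[Proposition~1.1]{GL91}. So it contains $\cU$. Conversely, let $X$ belong to it. Write $\langle\cdots\rangle$ for the triangulated subcategory generated by a list of objects. As the sequence generates $D^b(\coh(\XX))$, there is a triangle $X'\to X\to X''\to X'[1]$ with $X'\in\langle E_{h+1},\dots,E_n\rangle$ and $X''\in\langle E_1,\dots,E_h\rangle$ \cite[\S3]{Bo89}. There are no non-zero maps from $X'$ to shifts of $X$ or $X''$, so $X'=0$ and $X\cong X''$. By the long exact cohomology sequence, all cohomology sheaves of objects of $\langle E_1,\dots,E_h\rangle$ lie in $\cU$. Hence $X\in\cU$.

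The last assertion follows, because the equations $\chi([E_j],x)=0$ for $j>h$ define the span of $[E_1],\dots,[E_h]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bijection}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:bijection}}]
By Theorem~\ref{thm:hurwitz}, the target poset consists in every type of the prefixes of the elements of $\cH$. Let $\cU=\Thick(E_1,\dots,E_h)$ and $\cV=\Thick(F_1,\dots,F_l)$ be generated by exceptional sequences. By (F4) we may extend these to complete exceptional sequences $(E_1,\dots,E_n)$ and $(F_1,\dots,F_n)$.

\emph{The map is well defined and surjective.}
By Lemma~\ref{lem:perp}, the span $U$ of $[E_1],\dots,[E_h]$ depends only on $\cU$. The form attached to this tuple is the restriction of $\chi$ to $U$. So $s_{[E_1]}\cdots s_{[E_h]}$ depends only on $\cU$, by Lemma~\ref{lem:euler}(a). By Corollary~\ref{cor:lift}, the elements obtained in this way are exactly the prefixes of the elements of $\cH$.

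\emph{The map is injective.}
Suppose that $\cox(\cU)=\cox(\cV)$. Comparing reflection lengths gives $h=l$. Apply Lemma~\ref{lem:rigid} with $\beta_i=[E_i]$ and $\beta_i'=[F_i]$. We have $U=\{x\mid\chi(Y,x)=0\}$ and $U'=\{x\mid\chi(Y',x)=0\}$, so both alternatives yield $U=U'$. Therefore
\[
([F_1],\dots,[F_h],[E_{h+1}],\dots,[E_n])
\]
is an exceptional basis. By Theorem~\ref{thm:bases} and Corollary~\ref{cor:lift}, its reflections come from a complete exceptional sequence, which can only be $(F_1,\dots,F_h,E_{h+1},\dots,E_n)$. Now Lemma~\ref{lem:perp} gives $\cV=\cU$.

\emph{The order.}
Suppose that $\cU\subseteq\cV$. Then $(E_1,\dots,E_h,F_{l+1},\dots,F_n)$ is exceptional by Lemma~\ref{lem:perp}. By (F4) we have $h\le l$, and there is a complete exceptional sequence
\[
(E_1,\dots,E_h,\,G_{h+1},\dots,G_l,\,F_{l+1},\dots,F_n).
\]
Its first $l$ terms generate $\cV$, again by Lemma~\ref{lem:perp}. So $\cox(\cU)$ and $\cox(\cV)$ are the $h$th and the $l$th prefix of one element of $\cH$. In particular $\cox(\cU)\le\cox(\cV)$.

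Conversely, suppose that they are the $h$th and the $l$th prefix of an element of $\cH$, with $h\le l$. Lift this element to a complete exceptional sequence by Corollary~\ref{cor:lift}. By injectivity, the first $h$ terms generate $\cU$ and the first $l$ terms generate $\cV$. Hence $\cU\subseteq\cV$.
\end{proof}

\begin{remark}
If $\XX$ is not tubular, then $\cH=\Red_T(c)$. Any $u\le v\le c$ are then prefixes of one element of $\cH$, so $\cox$ is an isomorphism of posets onto the whole interval $[\id,c]$.

If $\XX$ is tubular, the inverse of $\cox$ does not preserve the absolute order. To see this, note that $x\mapsto x+\chi(x,b)b$ is an automorphism of $(L,\chi)$. It sends $\alpha$ to $\beta=\alpha+pb$, so $\beta$ belongs to an exceptional basis. By Theorem~\ref{thm:bases}, $u=s_\beta$ is a prefix of an element of $\cH$, and so is $v=s_\alpha s_{\alpha^*}$. Writing $\beta=w(\alpha)$ with $w\in W$, we see that $\beta+a=w(\alpha^*)$ is a root. By \eqref{eq:translation} we have $v=s_\beta s_{\beta+a}$, so $u\le v$. But $\beta$ is not in the span of $\alpha$ and $\alpha^*$, so $\cox^{-1}(u)\not\subseteq\cox^{-1}(v)$ by Lemma~\ref{lem:perp}. Thus, in order to read the order preserving bijection of \cite[Theorem~1.4]{BWY18} as an isomorphism of posets, one has to order the prefixes as in the last sentence of Theorem~\ref{thm:bijection}.
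\end{remark}

\end{document}
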